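# History-determinism versus guidability beyond safety and reachability

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

An automaton on infinite words is *history-deterministic* (HD) if its nondeterminism can be resolved from the prefix read so far. It is *guidable* with respect to a class if it fairly simulates every automaton of the class whose language it contains. HD automata are always guidable. The question is when the converse holds.

### Previous results

Boker, Henzinger, Lehtinen and Prakash [1] give three sufficient criteria for the converse. These cover finite ω-regular automata and visibly pushdown automata. For timed automata, pushdown automata, one-counter automata and one-counter nets, their results cover only safety and reachability acceptance. They leave general ω-regular acceptance open for these four models, and they expect their positive results to extend to register automata.

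Bose, Henzinger, Lehtinen, Schewe and Totzke [2] decide history-determinism of safety and reachability timed automata in EXPTIME. They leave decidability open already for Büchi and coBüchi acceptance.

Lehtinen and Prakash [3] have since proved the *2-token theorem*: a **finite** parity automaton is HD if and only if Eve wins its 2-token game. The Büchi and coBüchi cases are due to [4] and [5]. I know of no later resolution of the infinite-state questions above.

### New results

The first result is a new criterion. It concerns *tame* classes of infinite-state systems, defined in Section 3. Roughly, these are classes with finite region abstractions whose members embed in compact members.

**Theorem A.** In a tame class of parity systems, a state is HD if and only if Eve wins the 2-token game from it.

Consequently, let 𝒞 be a class of automata whose transition systems lie in tame classes. Suppose each A ∈ 𝒞 has a *2-token ghost* in 𝒞: an automaton A′ with L(A′) ⊆ L(A) in which Eve wins against two tokens in A. Then history-determinism and guidability coincide on 𝒞.

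The token criterion of [1] *assumes* that the 1-token game characterises history-determinism, which fails already for Büchi automata. Theorem A *proves* the corresponding 2-token characterisation, for every parity index.

**Theorem B.** For a timed automaton A with any ω-regular acceptance condition, the following are equivalent.

1. A is HD.
2. A is guidable with respect to timed automata with ω-regular acceptance.
3. A is guidable with respect to safety timed automata.
4. Eve wins the 2-token game on A.

The same holds for register automata with equality tests and without guessing. For timed parity automata these properties are decidable in EXPTIME, and in the model of [2] they are EXPTIME-complete.

**Theorem C.** There is a weak one-counter automaton, over two letters and without ε-transitions, that is not HD but is guidable with respect to all pushdown automata with ω-regular acceptance.

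Thus, for weak, Büchi, coBüchi, parity and general ω-regular acceptance, the two notions **coincide for timed and register automata** and **differ for pushdown and one-counter automata**. This settles three of the four open cases of [1] and the decidability question of [2]. I do not settle the case of one-counter nets.

### Credit for ideas

The proof of Theorem A follows the outline of [3], which builds on [7, 8]: prune the automaton, normalise its priorities, cut off the least priority, and establish a covering property. In [3], a chain of covering states must repeat because the automaton is finite. Here such chains need not repeat, and we instead find a suitable limit state in a compact extension. The even case also uses a direct normalisation, without ranks or Zielonka trees.

Finite systems form a tame class, so Theorem A contains the theorem of [3]. The proof does not use that theorem. The passage from guidability to token games uses the strategy-ghost idea of [1].

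## 2. Games

A *system* over a possibly infinite alphabet Σ consists of a set Q of states, a finite nonempty set D of choices, and maps

δ: Q×Σ×D → Q and c: Q×Σ×D → ℕ,

where c has finite range. A triple (q,a,d) is a transition from q to the *a-successor* δ(q,a,d), with *priority* c(q,a,d). A run accepts if the least priority occurring infinitely often is even. The language of q is L(q). To *delete* a transition means to replace it by a copy of the first retained transition with the same source and letter.

Automata are viewed as systems by sending missing transitions to a rejecting sink. We identify an automaton with its initial configuration. An ω-regular acceptance condition is converted to parity by a product with a deterministic parity automaton. This preserves runs and their acceptance, and hence the winners of all the games below.

A *resolver* from q is a map Σ⁺ → D. It determines one run on each word. The state q is HD if some resolver from q accepts every word of L(q).

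In a round of the *simulation game*, Adam chooses a letter and moves his token, and then Eve moves hers. In a round of the *k-token game*, Adam chooses a letter, Eve moves her token, and then Adam moves his k tokens. In both games, Eve wins if her run accepts or all of Adam's runs reject. The tokens may lie in different systems. We write:

- q ⪰ p if Eve wins the simulation game from q against p;
- q ∼ p, and call the states *similar*, if q ⪰ p and p ⪰ q;
- q ▷ (p₁,…,pₖ) if Eve wins the token game from q against p₁,…,pₖ.

A state q is *good* if q ▷ (q,q). HD states are good, since Eve can ignore Adam's tokens.

We use four standard facts. The first three follow by composing strategies through virtual tokens, and the last from prefix independence of the parity condition.

- **(F1)** The relation ⪰ is a preorder. If q ▷ (p₁,…,pₖ), then q ⪰ pᵢ for each i. If q ⪰ p, then L(q) ⊇ L(p).
- **(F2)** If q′ ⪰ q ▷ (p₁,…,pₖ) and pᵢ ⪰ pᵢ′ for all i, then q′ ▷ (p₁′,…,pₖ′).
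- **(F3)** If q ⪰ p and a resolver from p accepts every word of a set, then so does some resolver from q.
- **(F4)** Every position reached after a round of a winning strategy is winning.

The first lemma is the countable version of an argument of [4].

**Lemma 1.** If q is good, Eve wins the token game from q against countably many tokens starting at q.

*Proof.* Let Adam's tokens be t₁,t₂,…. Eve maintains tokens e₁,e₂,… starting at q, of which e₁ is her real token. She moves eₙ by her 2-token strategy against (tₙ,eₙ₊₁). This is well defined, because each move depends only on the current letter and on earlier rounds. If tₙ accepts, then eₙ,eₙ₋₁,…,e₁ accept. ∎

A system is *balanced* if all its states are good and, for every q and a, all a-successors of q are similar. In a balanced system, any a-successors of similar states are similar, by (F4). Thus tokens that start in similar states remain similar. In particular, if uw ∈ L(q), then w ∈ L(q′) for every q′ reachable from q on u.

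**Lemma 2** (cf. [3, Theorem 3.1]). In a system A, keep only the good states. Keep a transition from q to q′ on a only if q′ is good and simulates every a-successor of q. The result A′ is a balanced system, and each of its states is similar to the same state of A.

*Proof.* Let q be good. Eve's winning reply q′ to a letter a satisfies q′ ▷ (p₁,p₂) for all a-successors p₁,p₂ of q. So this transition is kept, and A′ is a system.

By induction on the word u, the state reached by any A′-run from q on u simulates, in A, every state reachable from q on u in A.

To simulate the A-state q within A′, Eve plays her 2-token strategy against Adam's token and a virtual token following an arbitrary A′-run. After each round, her state simulates the virtual state by (F4). Hence it simulates every state reachable on the current prefix. It is also simulated by the virtual state, so it is good by (F2). Her transitions therefore belong to A′.

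The converse simulation is trivial. Balancedness follows from (F2) and the definition of A′. ∎

The base case of our induction is essentially the known safety and reachability case [2, 6].

**Lemma 3.** Let q be good. Suppose the priorities along every run from q form a nondecreasing sequence in {m,m+1}. Then q is HD.

*Proof.* By Lemma 2 and (F3), assume that the system is balanced.

Let m be even. On a word of L(q), every run visits only states with nonempty language. It therefore never takes priority m+1, and it accepts.

Let m be odd. Eve moves arbitrarily until some run on the current prefix has taken priority m+1. That run has reached a state p from which all runs accept. Her state is similar to p, so (F3) applies. ∎

## 3. Tame classes

### Regions

For a tuple **p** = (p₁,…,pₖ), let δ(**p**,a) be the tuple of all δ(pᵢ,a,d), for i ≤ k and d ∈ D. Define c(**p**,a) likewise. Given an equivalence ≡ on each Qᵏ, the *type* of (**p**,a) consists of the class of **p**, the tuple c(**p**,a), and the class of δ(**p**,a).

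The classes are called *regions* if the following hold.

- **(R1)** Each Qᵏ has finitely many classes, and ≡ is preserved by permuting, repeating and omitting coordinates.
- **(R2)** If **p** ≡ **q**, then for every state p′ there is q′ with (**p**,p′) ≡ (**q**,q′).
- **(R3)** If **p** ≡ **q**, then for every letter a there is a letter b such that (**p**,a) and (**q**,b) have the same type.

A relation is *invariant* if it is a union of regions. By (R1) and (R2), invariant relations are closed under Boolean operations and quantification.

Consider a simulation game or k-token game with any winning condition that is ω-regular in the priorities seen. It has a finite *region game*, whose positions are regions and in which Adam chooses a type instead of a letter. By (R1) and (R3), strategies of either player lift from the region game to the original game. Finite ω-regular games are determined with finite-memory strategies [10]. Hence the original game is determined, and its winning set is invariant.

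### Surgery and compactness

A *surgery* on a system with regions does the following.

- It restricts to an invariant set of states, and may add one sink, whose loops all have the same priority.
- It gives each transition (q,a,d) a new priority and a new target. The target is the sink or some δ(q,a,d′) in the retained set.
- It makes these decisions, including the choice of d′, using only d and the type of (q,a).

The result inherits regions. Two tuples are equivalent if they have the sink in the same places and their other coordinates were equivalent. The construction of Lemma 2 is a surgery.

A topology on Q is *compatible* if, for all a and d, the map δ(·,a,d) is continuous and c(·,a,d) is locally constant. A system is *compact* if it has a compatible compact topology, not necessarily Hausdorff.

**Definition.** A class of systems with regions, over fixed Σ and D, is *tame* if, up to isomorphism, it is closed under surgery and disjoint union, and every member is a subsystem of a compact member. Here a subsystem is the restriction to a set of states closed under successors.

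**Lemma 4.** In a system with regions and a compatible topology, the relations q ⪰ p and q ▷ (p₁,p₂) are closed.

*Proof.* Fix one of the two games. Take a finite-memory strategy for Eve that wins from all winning positions of the region game. Let S be the set of sequences of priority tuples it can produce from those positions.

Every sequence in S is winning for Eve. Moreover, S is the set of labels of the infinite paths of a finite graph from specified vertices. By König's lemma, a sequence belongs to S if each of its prefixes extends to a member of S.

For a finite sequence h, let W(h) be the set of positions from which Eve can ensure that h, followed by the priorities of the play, belongs to S. Her winning set is W(ε).

Let x be in the closure of W(h), and let Adam choose a letter a. Eve has finitely many ways to play this round: an element of D in the token game, or a map D → D in the simulation game. Hence there is a single way e such that x is in the closure of the set W′ of positions of W(h) at which e begins a suitable strategy.

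Priorities on a are constant near x. So we may restrict W′ to positions with the same priorities on a as x. Fix any move of Adam, and let λ be the resulting priority tuple. The successor map is continuous and sends W′ into W(hλ). It therefore sends x into the closure of W(hλ).

Starting in the closure of W(ε), Eve can thus keep the position in the closure of W(h), where h is the sequence of priorities so far. All these sets W(h) are nonempty, so the play's sequence belongs to S. ∎

**Lemma 5.** Let Y be a set of states of a compact system with regions, let X be its closure, and let y ∈ Y.

(a) Suppose each z ∈ Y has z₁,z₂ ∈ Y with z ▷ (z₁,z₂). Then some good x ∈ X satisfies y ⪰ x.

(b) Suppose each z ∈ Y has z′ ∈ Y with z′ ▷ (z,z). Then some good x ∈ X satisfies x ⪰ y.

*Proof.* The set X is compact, and projection along a compact factor is a closed map. By Lemma 4, the points of X that have the required witnesses in X form a closed set. This set contains Y, so each hypothesis extends from Y to X.

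The sets {x ∈ X : z ⪰ x} and {x ∈ X : x ⪰ z} are closed. By compactness, every chain in X has a lower and an upper bound. Zorn's lemma therefore applies to X modulo ∼.

For (a), take x minimal below y, and take x₁,x₂ ∈ X with x ▷ (x₁,x₂). By (F1) and minimality, x₁ ∼ x ∼ x₂. So x is good by (F2).

For (b), take x maximal above y, and take x′ ∈ X with x′ ▷ (x,x). Then x′ ∼ x, and again x is good. ∎

## 4. Proof of Theorem A

Fix a tame class. We prove by induction on j−i that good states are HD in every member A with priorities in [i,j]. The case i = j is trivial. Let i < j. By shifting priorities by an even number and applying Lemma 2, we may assume that i ∈ {0,1} and that A is balanced.

Define the member A° by redirecting every transition of priority i to a new sink. These transitions and the sink's loops get priority i+2. The sink is accepting if i = 0 and rejecting if i = 1. Write q° for the copy of q in A°. By copying choices, q° ⪰ q if i = 0, and q ⪰ q° if i = 1.

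Embed A° in a compact member K. Lemma 4 applies to the disjoint union of A and K, with A discrete. So for each state q of A,

> the sets {x ∈ K : x ⪰ q} and {x ∈ K : q ⪰ x} are closed.  (1)

**Lemma 6.** Every good state x in the closure of A° in K is HD.

*Proof.* By compatibility, every finite run from x has the same priorities as some run of A°.

If j = i+1, these priorities are nondecreasing in {i+1,i+2}, and Lemma 3 applies.

Otherwise they lie in [i+1,j]. The states of K from which all runs have priorities in [i+1,j] form a successor-closed set, which is invariant by (R3). Restricting to it is a surgery, so the induction hypothesis applies. ∎

We will normalise A by deleting transitions and lowering priorities within [i,j], always keeping each state similar to its former self. This preserves ∼, balancedness and history-determinism. The systems A° and K always refer to the current A.

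An *edge* is a triple (source region, priority, target region) realised by a transition. The *weight* of A is the sum of 1 + priority over its finitely many edges. Each operation below deletes edges or lowers their priorities. It is therefore a surgery, and it lowers the weight if it changes anything. So the normalisations terminate.

### 4.1 The least priority is 0

The *cautious game* is the simulation game with one change: if Eve ever takes priority 0 or 1, the first such transition decides the play. She wins if its priority is 0 and loses if it is 1. Define two invariant sets:

- C is the set of states q such that q° ▷ (p₁°,p₂°) for some p₁,p₂ ∼ q.
- N is the set of states q from which Eve wins the cautious game against some p ∼ q.

Let Z be C or N. Call a transition *forbidden* if it goes from Z to its complement with nonzero priority. When Z = N, also forbid all transitions of priority 1 from N.

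**Claim.** Let q ∈ Z and p ∼ q. In the simulation game from q against p, Eve has a strategy that takes no forbidden transition up to her first 0, and wins every play in which she never takes a 0.

*Proof.* Let Z = N. A virtual token starts at a witness for q ∈ N and simulates Adam's token. Eve plays her winning cautious strategy against it. Before her first 0 she takes no 1, and each position reached is again winning in the cautious game. So she stays in N.

Let Z = C. Two virtual tokens start at the witnesses p₁,p₂ and simulate Adam's token in A. Eve plays her strategy for q° ▷ (p₁°,p₂°) against the corresponding runs of A°.

Let q′ be a state she reaches before her first 0. If neither virtual run has entered the sink, then q′ ∈ C by (F4) and balancedness. Otherwise q′° simulates the accepting sink. Then q′° ▷ (q′°,q′°) by (F2), and again q′ ∈ C.

Finally, if Adam's run accepts, the virtual runs accept in A and hence in A°. So Eve's run accepts in A°. If it contains no 0, it accepts in A. ∎

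**Normalisation.** Delete the forbidden transitions. By the Claim, every state retains a transition on every letter.

Every state also still simulates its former self. Outside Z, Eve uses an ordinary simulation strategy of A until she enters Z. In Z, she uses the strategy of the Claim until she takes a 0, and then starts afresh. These strategies are available because the tokens remain similar. If she changes strategy infinitely often, she takes infinitely many 0s. Otherwise her last strategy wins.

Now Z can be left only with priority 0. Give priority 0 to all transitions entering Z from outside. If Z = N, also subtract 2 from every nonzero priority on a transition from N; these priorities are at least 2.

This relabelling changes the acceptance of no run. A run that enters and leaves Z infinitely often already has infinitely many 0s. On any other run, the least recurring priority keeps its parity.

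Repeat these operations, recomputing C and N, until neither choice of Z changes anything. Then every transition entering C from outside has priority 0. Also, every transition from N has priority 0, which implies N ⊆ C.

**Every state now belongs to C.** Suppose q ∉ C. We show that Adam wins the 2-token game with all tokens starting at q, contradicting balancedness.

He alternates two stages. Neither allows Eve to take a 0, so she stays outside C, and hence outside N.

1. Since Eve is outside C, Adam wins the 2-token game in A° from the current position. He follows a winning strategy until one of his tokens takes a 0 in A. Eve cannot take a 0 in this stage, since that would put her in the accepting sink. If the stage lasts forever, no token enters the sink, and Adam wins in A.

2. Since Eve is outside N, Adam wins the cautious game with his first token. He follows a winning strategy, moving his second token arbitrarily, until Eve takes a 1. She cannot take a 0 first. If the stage lasts forever, he wins.

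If there are infinitely many stages, Eve takes infinitely many 1s and no 0, while one of Adam's tokens takes infinitely many 0s. So he wins in every case.

**The resolver.** Fix q. The set Y = {p° : p ∼ q} now satisfies the hypothesis of Lemma 5(a). So there is a good x in its closure with q° ⪰ x. Every member of Y simulates q, so x ⪰ q by (1). By Lemma 6, x is HD. By (F1) and (F3), there is a resolver f_q from q° that accepts every word of L(q).

In A, Eve follows f_q until she takes a 0. She then switches to the resolver of her current state, and so on. On a word of L(q), the remaining suffix always belongs to the language of her current state. If she switches infinitely often, she takes infinitely many 0s. Otherwise her last resolver accepts in A° without entering the sink, and so accepts in A. Thus q is HD.

### 4.2 The least priority is 1

**Normalisation.** Let H be the finite graph on regions formed by the edges of priority at least 2. Apply the following operations as long as possible.

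- Give priority 1 to an edge of H that lies on no cycle of H.
- If a strongly connected component of H has internal edges, but none of priority 2, subtract 2 from the priorities of all its internal edges.

A run with infinitely many 1s remains rejecting. Any other run eventually stays in one component of H, so its acceptance is also unchanged.

At the end, every edge of H lies in a component containing an edge of priority 2. Paths of H lift to runs by (R3). Therefore:

> Every nonempty finite run without priority 1 can be extended, without priority 1 and through a priority 2, to a state in the region where it began.  (2)

**Step 1. For every p there is q ∼ p with q° ▷ p°.**

Suppose the invariant set U of counterexamples is nonempty. Start the 1-token game on A with both tokens at the same state of U.

Whenever his token is in U, Adam wins the corresponding game in A°. He follows a winning strategy until the end of a round in which Eve takes a 1. His own token takes no 1, because the sink rejects. If Eve never takes a 1, he wins in A. Otherwise he uses (2) to return his token to U, and repeats.

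If he repeats forever, his run has infinitely many 2s and no 1, while hers has infinitely many 1s. So Adam wins, contradicting balancedness.

**Step 2. Guards.**

On A°, the 1-token relation ▷ is transitive by (F1) and (F2). Its relational powers thus form a decreasing sequence of invariant relations. Choose n ≥ 1 with ▷ⁿ = ▷ⁿ⁺¹, and denote this relation by ≫. By Step 1, every p has some g ∼ p with g° ≫ p°.

We claim:

> If g° ≫ p°, there is a resolver from g° whose state after any word u simulates every state reachable from p° on u.  (3)

Besides its own state s, the resolver maintains a state r with s ≫ r that simulates every state reachable from p° on the current prefix. Initially r = p°.

On a letter a, choose a chain

s = s₀ ▷ s₁ ▷ … ▷ sₙ₊₁ = r.

For k ≤ n, let sₖ′ be Eve's winning reply to a from sₖ against sₖ₊₁. By (F4), s₀′ ▷ s₁′ ▷ … ▷ sₙ′, and sₙ′ simulates every a-successor of r. The resolver moves to s₀′ and replaces r by sₙ′. This preserves the invariant and proves (3).

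**Step 3. For every p there is q ∼ p with q° ▷ (p°,p°).**

Call a counterexample *bad*, and suppose one exists. Let U be the set of states g such that g° ≫ p° for some bad p ∼ g. This set is invariant, and it is nonempty by Step 2. We show that Adam wins the 3-token game on A from a state of U, contradicting Lemma 1.

He has one *guard* token and two *helpers*. At the start of each stage the guard is at some g ∈ U, with bad witness p, and Eve is at some q ∼ p.

Adam follows a winning strategy for the game from q° against (p°,p°), using two virtual tokens. His helpers simulate these virtual tokens. This is possible because the helpers are at states similar to p, and p ⪰ p°. His guard follows the choices of the resolver in (3). He continues until the end of a round in which Eve takes a 1.

Since his strategy is winning, after every round one of the virtual tokens is at a state with nonempty language. By (3), the guard's state in A° also has nonempty language. So the guard takes no 1.

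If Eve never takes a 1, her run rejects, while a virtual token accepts. Hence a helper accepts, and Adam wins. Otherwise Adam uses (2) to return the guard to U, moving the helpers arbitrarily, and starts a new stage. If there are infinitely many stages, the guard accepts and Eve rejects. This is the required contradiction.

**The resolver.** Fix p. By Step 3, the set Y = {q° : q ∼ p} satisfies the hypothesis of Lemma 5(b). So there is a good x in its closure with x ⪰ p°. The state p simulates every member of Y, so p ⪰ x by (1). By Lemma 6 and (F3), there is a resolver f_p from p that accepts every word of L(p°).

Now fix q. For each finite sequence of choices, create a token that starts at q, follows this sequence, and then follows f_p from the state p it has reached. There are countably many such tokens, and their moves depend only on the input.

If w ∈ L(q), an accepting run on w eventually avoids priority 1. So it reaches a state p such that the remaining suffix is in L(p°). The token corresponding to this prefix of the run accepts w. Playing the strategy of Lemma 1 against all these tokens gives a resolver from q that accepts L(q).

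This completes the induction. For the last assertion of Theorem A, let A be guidable and let A′ be its 2-token ghost. Then A ⪰ A′ ▷ (A,A). So A is good by (F2), and hence HD. ∎

## 5. Proof of Theorem B

### 5.1 Timed systems are tame

Fix a finite alphabet, a finite set of clocks, an integer bound M, and a set D of choices. Letters are pairs (σ,t), where t ≥ 0 is a delay. The *box* of a clock valuation specifies, for each clock, which of

{0}, (0,1), {1}, …, {M}, (M,∞)

contains its value.

A *timed system* has finitely many locations and a transition table. From state (ℓ,ν), on letter (σ,t) and choice d, the table uses ℓ, σ, d and the box of ν+t to determine the next location, the clocks to reset, and the priority. Every timed parity automaton in the sense of [1] has this form, with its transition rules as choices.

Two k-tuples of states are equivalent if their locations agree and their combined valuations are region equivalent in the sense of Alur and Dill [9]. This means that they have the same box and the same ordering of fractional parts among the values at most M. We allow the state set of a timed system to be any successor-closed union of regions.

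Property (R1) is immediate. For (R2), transport the new valuation by an increasing bijection of [0,1) that matches the existing fractional parts. Property (R3) follows from two standard facts [9]. If ν ≡ ν′, then for every t there is t′ with ν+t ≡ ν′+t′. Resets preserve equivalence.

Closure under disjoint union is clear.

**Surgery.** The region of ν and the box of ν+t determine the region of ν+t. Indeed, differences of clocks do not change with time, and any clock that is at most M after the delay was at most M before it. Consequently, for a tuple of states with combined valuation ν:

> Its type on (σ,t) is determined by its region, by σ, and by the box of ν+t.  (4)

Any surgery can therefore be implemented by storing the current region in the location, and keeping only the states where the stored region is correct. A sink is a new location, all of whose incoming transitions reset every clock. The regions of this timed system are the inherited ones.

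**Compact extension.** We allow clocks to lie infinitesimally below or above a real value. Let

V = ℝ≥0 × {−1,0,1},

ordered lexicographically, and identify r with (r,0). A delay t sends (v,s) to (v+t,s), and a reset sends it to (0,0). Boxes are defined through the order, with (0,−1) placed in the box of 0.

Run the given table on V-valued clocks. The result is again a timed system: store the signs s in the location, and note that the box of (v+t,s) is determined by s and the box of v+t. The original system is a subsystem, with all signs 0.

Give V the topology generated by the sets {x < r} and {x ≤ r}, for real r ∈ [0,M], and by their complements. Boxes are clopen. Delays are continuous, since the preimage of a generating set is a generating set, the empty set, or V. Resets are continuous. So the product topology on states, with locations discrete, is compatible.

Finally, [0,M] × {−1,0,1} is a complete linear order with endpoints, and hence is compact in its order topology. The map x ↦ min(x,(M,1)) sends V onto this order, and each generating set of V is the preimage of an open ray. So V is compact, and so is the state space.

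### 5.2 Register systems are tame

We use register automata in the style of [12]. Letters are pairs (σ,e), where e belongs to an infinite set 𝔻. Each of finitely many registers holds a datum or the empty value ⊥, and is initially empty. The table uses the location, σ, the choice, and the set of registers equal to e. It determines the next location and the priority, and keeps, erases or overwrites with e each register.

Two tuples are equivalent if a permutation of 𝔻 maps one to the other. Properties (R1)–(R3) are immediate. Statement (4) holds with the set of registers equal to e in place of the box. So surgery and disjoint union work as before.

For the compact extension, take all valuations, and regard 𝔻 ∪ {⊥} as the one-point compactification of the discrete set 𝔻. Each set {e} is clopen, and for a fixed letter each register update is the identity or a constant. The topology is therefore compatible.

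### 5.3 The equivalences

The implications 1 ⇒ 2 ⇒ 3 are immediate, and 4 ⇒ 1 now follows from Theorem A. We prove 3 ⇒ 4.

Suppose Adam wins the 2-token game on A. Fix a finite-memory winning strategy for him in the region game.

Build a safety automaton B with three copies of the clocks or registers of A. Its location stores the region of the three tokens and the memory of the strategy. It permits only letters of the type prescribed by the strategy, which it can test by (4). It nondeterministically selects Eve's choice, and then applies Adam's prescribed choices.

Every infinite safe run of B describes a play won by Adam, in which one of his tokens accepts. Thus L(B) ⊆ L(A).

Moreover, A ▷ B fails. Adam plays letters of the prescribed types and copies Eve's choices into B. His run is safe forever, and hers rejects.

As in [1], let B′ be a safety automaton that runs B one letter late. It stores the last letter's label and test outcomes in its location. It keeps a spare clock reset at the last letter, or a spare register holding the last datum. The location also records which physical clock or register represents each one of B. A delayed reset or assignment is performed by redirecting this record to the spare, after which an unused one becomes the new spare.

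The infinite safe runs of B′ and B correspond, so L(B′) = L(B) ⊆ L(A). Also B′ ▷ B, by copying Adam's previous choice. If A simulated B′, then (F2) would give A ▷ B. So statement 3 fails.

### 5.4 Complexity

For a timed parity automaton with m priorities, the region game of the 2-token game has exponential size. Its winning condition is a Muller condition on 3m colours, one for each token and priority. The latest appearance record converts it into a parity game of exponential size with O(m) priorities. This game can be solved in exponential time.

The model of [2] also permits guards on differences of clocks. Their truth values can be stored in the location and updated deterministically at resets. This preserves runs and multiplies the number of locations by an exponential. The equivalences and the upper bound are therefore unaffected.

For hardness, we use the result of [2] that universality of HD timed parity automata is EXPTIME-hard. Given such an automaton H, take fresh letters #, 1 and 2. Build an automaton that reads # and chooses between locations ℓ and ℓ′.

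- From ℓ, the letter 1 resets all clocks and starts H. The letter 2 leads to a location accepting all words over the alphabet of H.
- From ℓ′, only the letter 1 is allowed, and it leads to that same location.

If H is universal, choosing ℓ and using the resolver of H shows that this automaton is HD. Otherwise each choice after # loses some word of the language, so it is not HD. ∎

*Remark.* The equivalences also hold if only time-divergent words are considered. Add a clock that is reset whenever it is at least 1, and additionally accept every run that resets it only finitely often. Then apply Theorem B to the resulting automaton.

## 6. Proof of Theorem C

As in [1], a move in a pushdown automaton with ε-transitions is a finite sequence of transitions reading exactly one letter. An automaton is *weak* if no cycle of its control graph contains both accepting and rejecting states.

### The automaton

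Let P = {aⁿbⁿ : n ≥ 1}\*. Let T be the set of words in {a,b}^ω that have infinitely many b's and in which every factor abᵐaⁿb with m,n ≥ 1 satisfies n = m+1. The set T is closed under taking suffixes.

The following deterministic weak one-counter automaton, the *checker*, recognises T. It skips the initial b's in an accepting state and the following a's in a rejecting state. From then on it uses only accepting states. It counts each block of b's, compares it with the next block of a's, and blocks as soon as a comparison fails.

Our automaton W begins with a phase whose states are rejecting. In this phase it uses its counter to check deterministically that the input so far is a prefix of a word of P.

- Whenever the input so far belongs to P, so that the counter is zero, W *may* start the checker.
- If the input ceases to be a prefix of a word of P, we say that it *deviates*. Then W empties its counter, one unit per letter, and *must* start the checker.

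The automaton W is weak and needs no ε-transitions. Every word it accepts has a suffix in T.

For a deviating word w, let τ(w) be the time of the forced start. It depends only on the shortest deviating prefix, and all possible voluntary starts precede it. Since T is suffix-closed, we obtain the following.

- **(W1)** A deviating word w is accepted if and only if its suffix from τ(w) is in T. In that case the run without a voluntary start accepts.
- **(W2)** A non-deviating word is accepted if and only if it has the form a^{n₁}b^{n₁}a^{n₂}b^{n₂}⋯ with nᵢ₊₁ = nᵢ+1 for all large i.

### W is not HD

On the accepted word aba²b²a³b³⋯, a resolver must start the checker at some time t. Choose k so that the factor aᵏbᵏ begins after t. The word

ab ⋯ aᵏbᵏ aᵏ⁺²bᵏ⁺² aᵏ⁺³bᵏ⁺³ ⋯

is accepted by (W2). On this word the resolver again starts the checker at time t, and its run rejects.

### W is guidable

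Let B be a pushdown automaton with L(B) ⊆ L(W). We may assume that it has parity acceptance. Let κₜ be Adam's configuration after t letters of the simulation game.

Eve starts the checker voluntarily at the first permitted time t at which L(κₜ) ⊆ T.

Suppose Adam builds an accepting run ρ on a word w. If Eve starts the checker voluntarily, she wins. If she does not and w deviates, she wins by (W1). In the remaining case w has the form in (W2), so infinitely many times are permitted. We rule out this case by proving that

> L(κₜ) ⊆ T for all large t.  (5)

Call a position of ρ a *step* if the stack height never later falls below its height there. Infinitely many steps have the same control state q and top stack symbol Z. Let e be the least priority that occurs infinitely often in ρ; it is even. Fix one of these steps after which no priority below e occurs, and let u be the input read before it.

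Take the stack alphabet disjoint from {a,b}. Let J consist of the words vγ such that:

- v ∈ {a,b}⁺, and γ is a stack word, written top first, that begins with Z;
- B can go from (q,Z) to (q,γ), reading v, never emptying the stack, and with least priority e.

The language J is context-free: simulate B on v, and then pop the stack against γ.

If vγ ∈ J, the corresponding computation can be repeated forever. So uv^ω ∈ L(B) ⊆ L(W), and this word has a suffix in T. Hence:

> If vγ ∈ J, every factor abᵐaⁿb of v with m,n ≥ 1 has n = m+1.  (6)

We use Ogden's lemma [11]. It states that every word of a context-free language with sufficiently many marked positions factors as z₁xz₂yz₃, where all words z₁xⁱz₂yⁱz₃ belong to the language, and either each of z₁,x,z₂ or each of z₂,y,z₃ contains a marked position.

Choose a much later step with the same q and Z. Since the blocks of w grow, we can arrange that the intervening segment contains priority e and reads a word v with a factor abᵐaᵐ⁺¹b, where m exceeds Ogden's constant for J. The segment gives a word vγ ∈ J. Mark these m letters b. Then one of x and y is a nonempty factor of the marked block.

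Pumping up makes this block arbitrarily long. It only inserts letters, so the block is still preceded by an a, and followed by a block of a's and then a b. By (6), the pumped words have arbitrarily long blocks of a's. The other pumped factor must therefore belong to a⁺. So pumping changes just two block lengths. By (6) again, the second block is the one immediately after the marked block.

Pumping once thus gives v′γ ∈ J, **with the same γ**, where v′ differs from v only by lengthening these two blocks. In w the marked block was preceded by exactly m letters a. Hence uv′ deviates. Yet on uv′, the automaton B can reach the same configuration that ρ reaches at the later step.

All infinite extensions of uv′ have the same forced start time τ. For every large t, the configuration κₜ is therefore reachable on a word z that extends uv′ and has length at least τ. If w′ ∈ L(κₜ), then zw′ ∈ L(B) ⊆ L(W). By (W1) and suffix closure, w′ ∈ T. This proves (5), so W simulates B. ∎

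## References

1. U. Boker, T. A. Henzinger, K. Lehtinen, A. Prakash. History-determinism vs fair simulation. CONCUR 2024. arXiv:2407.08620.
2. S. Bose, T. A. Henzinger, K. Lehtinen, S. Schewe, P. Totzke. History-deterministic timed automata. *Logical Methods in Computer Science* 20(4), 2024. arXiv:2304.03183.
3. K. Lehtinen, A. Prakash. The 2-token theorem: recognising history-deterministic parity automata efficiently. STOC 2025. arXiv:2503.24244.
4. M. Bagnol, D. Kuperberg. Büchi good-for-games automata are efficiently recognizable. FSTTCS 2018.
5. U. Boker, D. Kuperberg, K. Lehtinen, M. Skrzypczak. On succinctness and recognisability of alternating good-for-games automata. Preprint, 2020.
6. U. Boker, K. Lehtinen. Token games and history-deterministic quantitative automata. arXiv:2110.14308.
7. D. Kuperberg, M. Skrzypczak. On determinisation of good-for-games automata. ICALP 2015.
8. R. Acharya, M. Jurdziński, A. Prakash. Lookahead games and efficient determinisation of history-deterministic Büchi automata. ICALP 2024.
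9. R. Alur, D. L. Dill. A theory of timed automata. *Theoretical Computer Science* 126, 1994.
10. J. R. Büchi, L. H. Landweber. Solving sequential conditions by finite-state strategies. *Transactions of the AMS* 138, 1969.
11. W. Ogden. A helpful result for proving inherent ambiguity. *Mathematical Systems Theory* 2, 1968.
12. M. Kaminski, N. Francez. Finite-memory automata. *Theoretical Computer Science* 134, 1994.
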